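# The disk maximizes the lowest magnetic Steklov eigenvalue at large flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, once the magnetic flux exceeds an absolute constant, the disk uniquely maximizes the ground state energy of the magnetic Dirichlet-to-Neumann operator among simply connected planar domains of given area. No convexity, curvature bound or closeness to the disk is assumed. We also prove that, at every field strength, the half-plane energy is a strict upper bound for all bounded domains and a lower bound for the exterior of every convex set. The lower bound holds for the magnetic Neumann Laplacian too, so non-convex sectors have no spectrum below the de Gennes constant.

## 1. Introduction

Let $A(x)=\frac12(-x_2,x_1)$ and $b>0$. The lowest eigenvalue of the magnetic Dirichlet-to-Neumann operator of a bounded domain $\Omega\subset\mathbb R^2$ is

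$$\sigma(b,\Omega)=\inf_{u\in H^1(\Omega)}\frac{q_{b,\Omega}(u)}{\int_{\partial\Omega}|u|^2},\qquad q_{b,\Omega}(u)=\int_\Omega|(\nabla-ibA)u|^2 .$$

Let $-\alpha$ be the negative zero of the parabolic cylinder function $D_{1/2}$, and put

$$\gamma=\alpha/\sqrt2=0.540901\ldots,\qquad \beta=(1+\gamma^2)/3 .$$

The ground state energy of the half-plane is $\gamma\sqrt b$. We write $\Omega^*$ for a disk with the same area as $\Omega$.

### Previous results

Helffer and Nicoleau [HN] determined the strong field asymptotics for the disk. Helffer, Kachmar and Nicoleau [HKN] extended them to every fixed smooth domain, with boundary curvature $\kappa$:

$$\sigma(b,\Omega)=\gamma\sqrt b-\beta\max_{\partial\Omega}\kappa+o(1).\tag{1.1}$$

For simply connected $\Omega$ they deduced that

$$\sigma(b,\Omega)\le\sigma(b,\Omega^*)\tag{1.2}$$

when $b\ge b_1(\Omega)$, and they asked whether (1.2) holds for all $b$. Since the threshold depends on $\Omega$, this does not identify the optimal domain for any given $b$.

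Kachmar and Lotoreichik [KL] proved (1.2) for small flux $b|\Omega|$, namely on the initial interval where the ground state of the disk is radial. The Neumann analogue of (1.2) is a conjecture of Fournais and Helffer [FH2], proved in the corresponding radial regime in [CLPS]. To my knowledge, neither optimization problem has been solved at any flux for which the ground state of the disk is not radial.

### New results

**Theorem 1.** *There is an absolute constant $\Phi_0$ such that, if $\Omega$ is a bounded simply connected $C^1$ domain and $b|\Omega|\ge\Phi_0$, then $\sigma(b,\Omega)\le\sigma(b,\Omega^*)$. Equality holds only for disks.*

Simple connectivity is needed: by (1.1), every annulus violates (1.2) for large $b$.

**Theorem 2.** *For every bounded Lipschitz domain $\Omega\subset\mathbb R^2$ and every $b>0$,*

$$\sigma(b,\Omega)<\gamma\sqrt b .$$

The constant is optimal by (1.1). The Neumann analogue is the bound $\Theta_0b$, where $\Theta_0\approx0.59$ is the de Gennes constant. That bound was recently proved for the disk [LS], and is listed as open even for convex domains in [M].

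**Theorem 3.** *Let $\Omega$ be the complement of a closed convex set with nonempty interior. For all $b>0$ and $u\in C_c^\infty(\overline\Omega)$,*

$$q_{b,\Omega}(u)\ge\gamma\sqrt b\int_{\partial\Omega}|u|^2\qquad\text{and}\qquad q_{b,\Omega}(u)\ge\Theta_0b\int_\Omega|u|^2 .$$

*In particular, the magnetic Neumann Laplacian on a sector of opening in $[\pi,2\pi)$ has ground state energy exactly $\Theta_0b$.*

The statement on sectors has been expected since [B, BDMV], and I know of no earlier proof. Kachmar and Sundqvist [KS] showed that every sector of opening less than $\pi$ has an eigenvalue below $\Theta_0b$. Together, the two results determine exactly which sectors have such an eigenvalue.

I do not prove (1.2) for all $b$. Theorem 1 and [KL] leave open a compact interval of fluxes, and I have not computed $\Phi_0$.

### Method and conventions

We slide the half-plane ground state along a Lipschitz envelope of the domain and weight it exponentially by the height of the envelope. Every irregularity of the boundary then lowers the Rayleigh quotient, which gives Theorem 2. A polar version of this trial state, combined with an inscribed disk argument modelled on Pestov and Ionin [PI], forces any competitor to be close to the disk. A two-scale choice of phase and weight then gives the exact comparison.

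Since $\sigma(b,\Omega)=\sqrt b\,\sigma(1,\sqrt b\,\Omega)$, we take $b=1$ and write $\sigma(\Omega)$. By gauge invariance, $\sigma$ is unchanged by translations. The constants $C,c_0>0$ may change from line to line. They, and all $O$ and $o$ terms, are uniform in the domain.

## 2. The half-plane profile

Write $\xi=\tau-\gamma$. Let $f>0$ be the decaying solution of $f''=\xi^2f$ on $\tau\geq0$ with $f(0)=1$. Then $f'(0)=-\gamma$ [HN]. Integration by parts in $(f'^2-\xi^2f^2)'=-2\xi f^2$ and $(ff')'=f'^2+\xi^2f^2$ gives the following identities (see [HKN, Proposition 2.1]):

$$\begin{gathered}\int\xi f^2=0,\qquad\int\xi^2f^2=\frac\gamma4,\qquad\int f'^2=\frac{3\gamma}4,\\ m_3:=\int\xi^3f^2=\frac{1-2\gamma^2}6,\qquad\int\tau f'^2=\frac13+\frac{\gamma^2}{12}.\end{gathered}\tag{2.1}$$

The function $f$ is log-concave, because $f'^2-ff''=2\int_\tau^\infty\xi f^2\ge0$. Put $m=\int f^2$, and fix $c=0.9$ throughout.

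**Lemma 2.1.** *We have $f(\tau)\ge e^{-c\tau}$ for $0\le\tau\le1.7$, and $\delta:=\int(cf+f')^2<0.12\,\gamma$.*

*Proof.* We have $f(\tau)=y(\tau-\gamma)/y(-\gamma)$, where $y(\xi)=D_{-1/2}(\sqrt2\xi)/D_{-1/2}(0)$ is given by

$$y(\xi)=\Big(1+\frac{\xi^4}{3\cdot4}+\frac{\xi^8}{3\cdot4\cdot7\cdot8}+\cdots\Big)-\frac{2\Gamma(3/4)}{\Gamma(1/4)}\Big(\xi+\frac{\xi^5}{4\cdot5}+\frac{\xi^9}{4\cdot5\cdot8\cdot9}+\cdots\Big).$$

Four terms of each series determine $y$ and $y'$ within $10^{-4}$ on $|\xi|\le1.16$, and $y$ itself within $10^{-6}$. They give

$$f(1.7)=0.2177\ldots,\qquad -\frac{f'(1.7)}{f(1.7)}=1.47\ldots,\qquad\int_0^{1.7}f^2=0.6722\ldots$$

Since $e^{-1.53}=0.2165\ldots$, log-concavity proves the first claim. It also gives $\int_{1.7}^\infty f^2\le f(1.7)^2/2.94<0.017$. Thus $m<0.69$, in agreement with the value $0.68618\ldots$ in [HKN]. Finally,

$$\delta=c^2m-c+\tfrac34\gamma<0.0646<0.12\gamma.\qquad\square$$

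## 3. The Lipschitz envelope

Let $D$ be a bounded Jordan domain with rectifiable boundary $\Gamma$. We use two kinds of coordinates $(s,t)$.

* **Cartesian:** $(s,t)=(x_1,x_2)$.
* **Polar:** $x=(R+t)e^{is/R}$ with $s\in\mathbb R/2\pi R\mathbb Z$. Here $R$ is large and $H=M\log R$ for a fixed $M$. We assume $0\in\overline D$ and $R\le\max_{\overline D}|x|\le R+H$.

Define the *envelope*

$$G(s)=\max_{(s',t')\in\overline D}\big(t'-2|s-s'|\big).$$

In the polar case $|s-s'|$ is the distance on the circle, and we replace $G$ by $\max(G,-H)$, so that $|G|\le H$.

The function $G$ is $2$-Lipschitz. Put $\tau=G(s)-t$ and $\widehat D=\{\tau\ge0\}\supset\overline D$. Points of $\Gamma$ with $\tau=0$ are *contact points*. Let $Z$ be the set of their $s$-coordinates, and let $\Gamma'=\Gamma\cap\{\tau>0\}$.

The components of the complement of $Z$ are the *gaps*. Except on the floor $\{G=-H\}$, the maximum defining $G$ is attained at a contact point. Hence a gap consists of at most two *flanks* and possibly a piece of the floor. A flank is an interval that starts at an endpoint of the gap and along which $G$ descends with slope $2$. Its *height* is the total descent.

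In the Cartesian case, let $I$ be the projection of $\overline D$ to the $s$-axis. We regard the two unbounded components as one gap and truncate their flanks to $I$.

**Lemma 3.1.** *There are pairwise disjoint arcs $e_J\subset\Gamma'$, one for each flank $J$, such that*

$$\int_{e_J}e^{2cG}f(\tau)^2\,dl\ \ge\ 1.49\int_Je^{2cG}\,ds .$$

*The arc $e_J$ starts at the top of the flank, has length less than $1$, and lies in $\{\tau\le1.7\}$. In the polar case it also lies in $\{t\ge-H\}$.*

*Proof.* The set $\widehat D$ is a closed topological disk, after adding $\infty$ in the Cartesian case. Disjoint arcs in a disk cannot have interlacing endpoints. So the contact points have the same cyclic order on $\Gamma$ as on $\partial\widehat D$.

The components of $\Gamma'$, which we call *excursions*, therefore correspond bijectively to the gaps. Each excursion separates the graph of $G$ over its gap from $D$. It thus meets every coordinate line $s=\text{const}$ over the gap, with $s\in I$ in the Cartesian case. In particular, it descends at least to the bottom of the flanks, and its length is at least the sum of their heights.

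For a flank $J$ with top $(s_0,G(s_0))$ and height $h$, let $e_J$ be the initial part of the excursion from that point, of length $\min(h,0.76)$. These arcs are disjoint.

At arclength $l$ along $e_J$ we have $t\ge G(s_0)-l$ and $\tau\le(\sqrt5+o(1))\,l\le1.7$. By Lemma 2.1,

$$e^{2cG}f(\tau)^2\ge e^{2ct}\ge e^{2cG(s_0)}e^{-2cl}.$$

On the other hand, $\int_Je^{2cG}ds=\frac12e^{2cG(s_0)}\int_0^he^{-2cl}dl$. The ratio of the two integrals in the statement is therefore at least $2(1-e^{-2c\cdot0.76})>1.49$. $\square$

**Proof of Theorem 2.** Let $D$ be $\Omega$ with its holes filled, so that $\Gamma\subset\partial\Omega$. Use Cartesian coordinates and the gauge $(-t,0)$. Take

$$u=e^{cG(s)}f(\tau)e^{i\Phi(s)},\qquad\Phi'=\gamma-G .$$

Its energy density is $e^{2cG}\big[f'^2+\xi^2f^2+G'^2(cf+f')^2\big]$. As $\Omega$ is a bounded subset of $\{s\in I,\ \tau>0\}$,

$$q_{1,\Omega}(u)<\int_Ie^{2cG}(\gamma+\delta G'^2)\,ds\le\gamma\int_Ie^{2cG}(1+0.12\,G'^2)\,ds .$$

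On $Z$ we have $1+0.12G'^2\le\sqrt{1+G'^2}$, which is the length element of the graph. On the flanks $1+0.12G'^2=1.48$, and Lemma 3.1 applies. So the last integral is at most $\int_\Gamma|u|^2$. $\square$

## 4. A trial state in polar coordinates

We work in the polar setting, where the energy is

$$\iint\Big(\frac rR|u_t|^2+\frac Rr\Big|u_s-\frac{ir^2}{2R}u\Big|^2\Big)ds\,dt,\qquad r=R+t .$$

Put $T=R/4$, $a=1+G/R$ and $k=1/(R+G)$. Then $r/R=a(1-k\tau)$. Suppose we are given:

1. a real profile $F$ on $[0,T]$ with $F(0)=1$, $|F|+|F'|\le Ce^{-\tau/2}$ and $\|F-f\|_{H^1(0,T)}\le C/R$;
2. a periodic $C^2$ function $S(s)$ with $|S|\le H$ and $|S'|\le H^{-3}$;
3. a number $p=\gamma+O(H/R)$ such that $\Phi':=\frac{(R+G)^2}{2R}-pa$ has integral in $2\pi\mathbb Z$.

Set

$$\varepsilon=H^{-2},\qquad Y=G-S,\qquad P=S',\qquad Q=Y',\qquad w=e^{cY+\varepsilon S}.$$

On the collar $0\le\tau\le T$ define

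$$\tilde u=w(s)\,F(\tau)\,\exp i\Big(\Phi(s)-\tfrac12P(s)\,\xi^2\Big).\tag{4.1}$$

Let $\mathcal Q$ be its energy in the collar. Put $\Gamma_+=\Gamma\cap\{t\ge-H\}$ and $X=\int_{\Gamma'\cap\Gamma_+}|\tilde u|^2$. Finally, let

$$\mathcal E(k,p)=\int_0^T\Big[(1-k\tau)F'^2+\frac{V^2F^2}{1-k\tau}\Big]d\tau,\qquad V=\tau-p-\tfrac12k\tau^2 .$$

The derivatives of $\mathcal E$ are uniformly bounded for $0\le k\le2/R$ and bounded $p$. For $F=f$ and $T=\infty$, (2.1) gives

$$\mathcal E(0,\gamma)=\gamma,\qquad\partial_p\mathcal E(0,\gamma)=0,\qquad\partial_k\mathcal E(0,\gamma)=-\int\tau f'^2-\gamma\int\tau\xi f^2=-\beta .\tag{4.2}$$

Under assumption 1, these identities hold up to $O(1/R)$.

**Proposition 4.1.** *If $\lambda=\gamma+O(1/R)$ and $R$ is large, then*

$$\begin{aligned}\mathcal Q-\lambda\int_{\Gamma_+}|\tilde u|^2\le{}&\int w^2\Big[a\big(\mathcal E(k,p)-\lambda\big)+\beta P'-c_0Q^2+C\Big(\frac{P^2}{H^3}+P'^2+\frac{G^2}{R^4}\Big)\Big]ds\\&-c_0X+C\int_{\{G=-H\}}w^2ds .\end{aligned}$$

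*Proof.* Let $\mathcal R$ denote any quantity that is $O(H^{-3}P^2+H^{-1}Q^2+P'^2+G^2R^{-4})$. Put $\omega=w'/w=cQ+\varepsilon P$. Integration by parts gives

$$\int w^2P'=-2\int w^2\omega P.\tag{4.3}$$

*The energy.* Since $\Phi'-r^2/(2R)=aV$, the energy density divided by $w^2$ is

$$a(1-k\tau)\big(F'^2+P^2\xi^2F^2\big)+\frac{(\omega F+G'F')^2+\big(aV-\frac12P'\xi^2-PG'\xi\big)^2F^2}{a(1-k\tau)} .$$

We integrate in $\tau$. The terms not containing $P,P',Q$ give $a\mathcal E(k,p)$. The square of $\frac12P'\xi^2+PG'\xi$ contributes $\mathcal R$.

The coefficient of the term linear in $P'$ is

$$-\int_0^T\frac{V\xi^2F^2}{1-k\tau}\,d\tau=-m_3+\mu+O(|G|/R^2),$$

where $\mu=O(H/R)$ does not depend on $s$. By (4.3), the term $\mu P'$ contributes $\int w^2\mathcal R$. So does the term $O(|GP'|/R^2)$.

The other terms are quadratic in $(P,Q)$. Replacing $a,k,V,F$ in them by $1,0,\xi,f$ costs $\mathcal R$. By (2.1) and $G'=P+Q$, they become

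$$\frac\gamma4P^2+m\omega^2-\omega G'+\frac{3\gamma}4G'^2-\frac\gamma2PG'=\gamma\Big(\frac{P^2}2+PQ\Big)+\delta Q^2-\omega P+\mathcal R .$$

Here we used $\varepsilon|PQ|\le H^{-3}P^2+H^{-1}Q^2$. By (4.3) and $\frac12-m_3=\beta$,

$$\mathcal Q=\int w^2\Big[a\mathcal E(k,p)+\gamma\Big(\frac{P^2}2+PQ\Big)+\delta Q^2+\beta P'+\mathcal R\Big]ds.\tag{4.4}$$

*The boundary.* The function $\chi(y)=1+y^2/2-\sqrt{1+y^2}$ satisfies $|\chi'(y)|\le y^2$, and $\chi(y)\le y^2/4$ for $y^2\le8$. So the length element of the graph is

$$\sqrt{a^2+G'^2}=a+\tfrac12G'^2-\chi(Q)+\mathcal R\ \ge\ a+\frac{P^2}2+PQ+\frac{Q^2}4+\mathcal R .$$

We use this bound on $Z$.

On a flank $J$ we have $a+P^2/2+PQ+0.12Q^2=1.48+o(1)$. Since $|J|\le H$, the factor $w^2e^{-2cG}=e^{-2(c-\varepsilon)S}$ varies only by a factor $1+O(H^{-2})$ over $J$ and $e_J$. Also $F/f\to1$ uniformly on $[0,1.7]$. Lemma 3.1 therefore gives

$$X\ge(1.49-o(1))\sum_J\int_Jw^2 .$$

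As $0.995\cdot1.49>1.48$, we obtain

$$\int_{\Gamma_+}|\tilde u|^2\ge\int w^2\Big[a+\frac{P^2}2+PQ+0.12Q^2+\mathcal R\Big]ds+\frac X{200}-C\int_{\{G=-H\}}w^2 .$$

Subtract $\lambda$ times this from (4.4), and use $\delta<0.12\gamma$. $\square$

Our first application shows that a single protruding cap bounds the eigenvalue.

**Lemma 4.2.** *Let $\Omega$ be a bounded $C^1$ domain, $D\subset\Omega$ a Jordan domain with rectifiable boundary, $x_0\in\overline D$ and $R=\max_{\overline D}|x-x_0|$. Suppose that $R$ exceeds an absolute constant and that $\partial D\setminus\partial\Omega\subset\overline B(x_0,R-5\log R)$. Then*

$$\sigma(\Omega)\le\gamma-\beta/R+C/R^2 .$$

*Proof.* Take $x_0=0$, $H=2\log R$ and $S=0$. Let $F$ be $f$ cut off smoothly between $H$ and $H+1$. Since $f$ has Gaussian decay, (4.2) holds up to $O(R^{-2})$. Choose $p=\gamma+O(1/R)$ satisfying assumption 3.

Here $\max G=0$, so $k\ge1/R$ and $\mathcal E(k,p)\le\gamma-\beta/R+CR^{-2}$. Moreover $\int w^2\ge c_0$, whereas $\int_{\{G=-H\}}w^2\le CR^{-2.6}$.

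With $\lambda=\gamma-\beta/R+C_1R^{-2}$ and $C_1$ a large constant, Proposition 4.1 gives $\mathcal Q\le\lambda\int_{\Gamma_+}|\tilde u|^2$. The function $\tilde u$ vanishes for $t\le-2H-1$, hence near $\partial D\setminus\partial\Omega$. Thus $1_D\tilde u\in H^1(\Omega)$. Since $\Gamma_+\subset\partial\Omega$, this trial function proves the lemma. $\square$

## 5. A competitor is close to the disk

In Sections 5 and 6, $\Omega$ is a bounded simply connected $C^1$ domain with $|\Omega|=\pi R^2$ and $R$ large. We assume

$$\sigma(\Omega)\ge\sigma_*:=\sigma(B(0,R)),\tag{5.1}$$

and prove that $\Omega$ is a disk. This will prove Theorem 1. By [HN, Theorem 1.1] and scaling,

$$\sigma_*=\gamma-\beta/R+O(R^{-2}).\tag{5.2}$$

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. A *foot* of $x\in\Omega$ is a nearest boundary point. A *radius* is the segment from $x$ to one of its feet. We use two elementary facts.

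**(a)** Radii with different centres and different feet are disjoint. Indeed, every point of a radius other than its centre has a unique foot.

**(b)** If two different points each have at least two feet, they have no foot in common. Indeed, inscribed disks tangent at the same boundary point are nested.

A *gate* is a pair $(x,I)$, where $x\in\Omega$ and $I\subset\partial\Omega$ is a closed arc whose endpoints are two distinct feet of $x$. The two radii form a crosscut of $\Omega$. Together with $I$, they bound a Jordan domain $D(x,I)\subset\Omega$.

**Lemma 5.1.** *Let $K\subset\partial\Omega$ be compact and $h>0$. Suppose a gate $(x_0,I_0)$ satisfies $\max_{y\in K\cap I_0}|y-x_0|\ge d(x_0)+h$. Then there is a gate $(x,I)$ with $I\subset I_0$ and*

$$\max_{y\in K\cap I}|y-x|=d(x)+h .$$

*Proof.* Consider the gates with $I\subset I_0$ for which the maximum is at least $d(x)+h$. Their arcs have length at least $2h$, so they form a compact family. Choose one with the shortest arc. Let $y$ attain the maximum, and let $y_\pm$ be the endpoints of $I$. By minimality, $x$ has no other foot in $I$.

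Suppose $|y-x|>d(x)+h$. Let $x'$ run along a small circular arc centred at $x$, inside $\overline{D(x,I)}$, from one radius to the other. At the two ends of this arc, the unique foot of $x'$ is $y_-$ and $y_+$ respectively.

By (a), all feet of $x'$ lie in $I$. If the circle is small, they all lie near $y_-$ or $y_+$. By connectedness, some $x'$ has a foot near each of these points. This gives a gate $(x',I')$ with $y\in I'\subset I$ and $|y-x'|>d(x')+h$. By (b), $I'$ is strictly shorter than $I$, a contradiction. $\square$

**Proposition 5.2.** *Place the barycentre of $\Omega$ at the origin. Under (5.1), there is an absolute constant $M$ such that $\big||x|-R\big|<M\log R$ on $\partial\Omega$, and $0\in\Omega$.*

*Proof.* Let $h=6\log R$. We first show that every gate satisfies

$$\max_{y\in I}|y-x|=d(x)+h\quad\Longrightarrow\quad d(x)\ge R-2h.\tag{5.3}$$

Put $\varrho=d(x)+h\in[h,R+h]$. Lemma 4.2 applies to $D(x,I)$ with radius $\varrho$. With (5.1) and (5.2), it gives

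$$\beta(\varrho^{-1}-R^{-1})\le C(\varrho^{-2}+R^{-2}).$$

If $\varrho\le R$, this implies $\varrho(R-\varrho)\le CR$. Since $\varrho\ge h$ is large, it follows that $\varrho\ge R-C$. This proves (5.3).

Let $x_0$ maximize $d$. Then $x_0$ has at least two feet. Let $y$ be a boundary point farthest from $x_0$, so that $d(x_0)\le R\le|y-x_0|$. We claim that

$$d(x_0)\ge R-Ch,\qquad|y-x_0|\le R+Ch.\tag{5.4}$$

This is clear if $|y-x_0|\le d(x_0)+h$. Otherwise, choose a gate $(x_0,I_0)$ with $y\in I_0$ and apply Lemma 5.1 twice.

* With $K=\{y\}$ we get a gate $(x_1,I_1)$ with $y\in I_1\subset I_0$ and $|y-x_1|=d(x_1)+h$.
* With $K=\partial\Omega$ we then get a gate $(x_2,I_2)$, with $I_2\subset I_1$, to which (5.3) applies.

Hence $d(x_0)\ge d(x_2)\ge R-2h$. Two disks of radius $R-O(h)$ inside a set of area $\pi R^2$ have centres $O(h)$ apart. So $|x_2-x_0|=O(h)$, and $d\ge R-Ch$ on the segment $[x_0,x_2]\subset\Omega$.

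By (a) and (b), either $x_2=x_1$ or $x_2\in D(x_1,I_1)$. Likewise, either $x_0=x_1$ or $x_0\notin\overline{D(x_1,I_1)}$. The segment therefore meets the crosscut of $(x_1,I_1)$ at some point $z$, and $d(x_1)\ge d(z)\ge R-Ch$.

The area argument now gives $|x_1-x_0|=O(h)$, and (5.4) follows. Finally, (5.4) places the barycentre within $O(h)$ of $x_0$. $\square$

## 6. Proof of Theorem 1

We apply Section 4 with $D=\Omega$ and $H=M\log R$ from Proposition 5.2. Then $G>-H$ and $\Gamma_+=\partial\Omega$. Norms below are $L^2(ds)$ norms. Put

$$E=|\widehat D|-|\Omega|=\int\Big(G+\frac{G^2}{2R}\Big)ds\ge0,\qquad E_1=\min(E,1),\qquad\mathcal N=\frac{\|G\|^2}{R^2}.$$

Then

$$E\le CRH\,E_1,\qquad\mathcal N\le CH^2/R,\qquad\Big|\int G\Big|\le E+R\mathcal N.\tag{6.1}$$

### Step 1. Choice of the data

Let $u_*=F(R-r)e^{ins/R}$, with $F(0)=1$, be a ground state of the disk, and put $p_*=R/2-n/R$. By [HN, Section 4.3 and Proposition 5.1], $R^2/2\in[z_{n-1},z_n]$, where $z_n=n+\alpha\sqrt n+O(1)$. Hence $p_*=\gamma+O(1/R)$.

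The profile $F$ is positive and decreasing on $[0,R)$, vanishes at $R$, and solves

$$-\big((1-\tau/R)F'\big)'+\frac{(\tau-p_*-\tau^2/2R)^2}{1-\tau/R}F=0 .$$

For $\tau\ge6$ the potential is at least $4$, so the maximum principle gives $F\le e^{6-\tau}$. By the equation, $F$ and its first three derivatives are $O(e^{-\tau/2})$ on $[0,3R/4]$.

Cut $F$ off near $R/2$ and subtract $f$. The resulting function $g$ satisfies $g(0)=0$ and $\|-g''+\xi^2g\|_{L^2}\le C/R$. Since $\int(g'^2+\xi^2g^2)\ge\int g^2$, we get $\|g\|_{H^1}\le C/R$. So $F$ satisfies assumption 1.

Let $\ell=H^4$, and let $S$ be the periodic solution of $S-\ell^2S''=G$. This is the convolution of $G$ with $e^{-|s|/\ell}/(2\ell)$. Thus assumption 2 holds, and

$$Y=-\ell^2P',\qquad\int S=\int G,\qquad\|S\|\le\|G\|,\qquad\|Y\|\le\|G\| .$$

Write $E=2\pi j+E'$ with $j\in\mathbb Z$ and $0\le E'<2\pi$. Choose $p$ so that $\int\Phi'=2\pi(n+j)$. Because $|\Omega|=\pi R^2$, this condition reads

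$$(p-p_*)\Big(2\pi R+\frac1R\int G\Big)=E'-\frac{p_*}R\int G .$$

By (6.1),

$$R|p-p_*|\le C(HE_1+\mathcal N).\tag{6.2}$$

In particular, assumption 3 holds.

### Step 2. Filling in the interior

Extend (4.1) to $t\ge-R/2$. Let $u=\zeta(t)\tilde u+(1-\zeta(t))u_*$, where $\zeta$ is a smooth cutoff equal to $1$ for $t\ge-R/3$ and to $0$ for $t\le-R/2$. Let $\mathcal T$ be the energy of $u$ in $\{\tau>T\}$.

The number $\theta=\sigma_*-\mathcal E(1/R,p_*)\geq0$ is the energy of $u_*$ in $\{t<-T\}$ per unit of $s$. It is exponentially small. We claim that

$$\mathcal T\le\theta\int aw^2+\frac1R\Big(E_1+\mathcal N+\|P\|^2+\int w^2Q^2\Big).\tag{6.3}$$

Since $R^{-C}\le w\le R^C$, we have $\mathcal T=O(e^{-c_0R})$. This proves (6.3) when $E\ge1$.

If $E<1$, then $j=0$ and $\Psi=\Phi-ns/R$ is periodic. Normalize $\Psi$ to have mean zero. Its derivative is $G+G^2/2R-pG/R$ minus the mean of that function. By rotational symmetry,

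$$\mathcal T-\theta\int aw^2=\int\mathcal I(\mathbf z(s))\,ds,\qquad\mathbf z=(G,\log w,G',\omega,P,P',\Psi,\Psi'),$$

where $\mathcal I$ is smooth, has no explicit dependence on $s$, and satisfies $\mathcal I(0)=0$.

By the decay of $F$, the first two derivatives of $\mathcal I$ are $O(e^{-c_0R})$ on each segment $[0,\mathbf z(s)]$. Taylor's formula bounds the integral by

$$Ce^{-c_0R}\Big(\Big|\int\mathbf z\Big|+\|\mathbf z\|^2\Big).$$

The last six components of $\mathbf z$ have mean zero, and $\int\log w=\varepsilon\int G$. Also $\|\mathbf z\|^2\le R^C(\mathcal N+\|P\|^2+\int w^2Q^2)$. With (6.1), this proves (6.3).

### Step 3. The main inequality

We have $a(k-1/R)=-G/R^2$. Taylor's formula and (4.2) give

$$a\big(\mathcal E(k,p)-\sigma_*+\theta\big)=\beta_R\frac G{R^2}+O\Big(\frac{G^2}{R^4}+\frac HR|p-p_*|\Big),$$

where $\beta_R=-\partial_k\mathcal E(1/R,p_*)=\beta+o(1)$.

By (5.1), $\mathcal Q+\mathcal T\ge\sigma_*\int_{\partial\Omega}|u|^2$. Proposition 4.1 and (6.3) therefore yield

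$$\begin{aligned}c_0\Big(\int w^2Q^2+X\Big)\le{}&\beta\int w^2P'+\beta_R\int\frac{w^2G}{R^2}+\frac{E_1+\mathcal N+\|P\|^2}R\\&+C\int w^2\Big(\frac{P^2}{H^3}+P'^2+\frac{G^2}{R^4}+\frac HR|p-p_*|\Big).\end{aligned}\tag{6.4}$$

Write $w=vW$, where $v=e^{\varepsilon S}=1+O(1/H)$ and $W=e^{cY}$. We do not yet know that $W$ is bounded. To control it, put

$$U=(W^2-1)Y\ge0,\qquad\mathcal G=\ell^{-2}\int U .$$

Treating $|Y|\le1$ and $1\le|Y|\le2H$ separately gives

$$W^2\le C+U,\qquad|W^2-1|\le C|Y|+U,\qquad(1+W^2)Y^2\le CHU.\tag{6.5}$$

In particular, $\|Y\|^2\le CH^9\mathcal G$.

Since $P'=-Y/\ell^2$, the first integral on the right of (6.4) is

$$\int w^2P'=\int v^2P'-\ell^{-2}\int v^2U=-(1+o(1))\big(2\varepsilon\|P\|^2+\mathcal G\big).$$

For the second, write $w^2=1+(v^2-1)+v^2(W^2-1)$. Use $\int G\le E$, $|v^2-1|\le(2+o(1))\varepsilon|S|$ and (6.5):

$$\begin{aligned}\int\frac{w^2G}{R^2}&\le\frac E{R^2}+(2+o(1))\varepsilon\mathcal N+\frac C{R^2}\big(\|Y\|\|G\|+H\ell^2\mathcal G\big)\\&\le\frac{CH}RE_1+(2+o(1))\varepsilon\mathcal N+o(1)\mathcal G .\end{aligned}$$

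For the last integral, (6.2), (6.5) and $|P|\le H^{-3}$ give

$$\begin{gathered}H^{-3}\int w^2P^2\le CH^{-3}\|P\|^2+CH^{-1}\mathcal G,\qquad\int w^2P'^2\le CH^{-7}\mathcal G,\\ \int w^2\Big(\frac{G^2}{R^4}+\frac HR|p-p_*|\Big)\le\frac{CH^2}RE_1+o(\varepsilon)\mathcal N+o(1)\mathcal G .\end{gathered}$$

Altogether,

$$c_0\Big(\int w^2Q^2+X\Big)+(\beta-o(1))\big(2\varepsilon\|P\|^2+\mathcal G\big)\le(2\beta+o(1))\,\varepsilon\mathcal N+\frac{CH^2}RE_1.\tag{6.6}$$

### Step 4. Wirtinger's inequality

The barycentre of $\Omega$ is $0$, so $|\int_{\widehat D}x\,dx|\le2RE$. In polar coordinates this integral equals $\int e^{is/R}\frac{(R+G)^3}{3R}ds$. Therefore

$$\Big|\int Ge^{\pm is/R}ds\Big|\le C(E+R\mathcal N).$$

Let $\Pi$ be the projection onto the Fourier modes $0,\pm1$. With (6.1), we obtain

$$R^{-2}\|\Pi G\|^2\le CH^2E_1/R+o(1)\mathcal N .$$

Since $G=S+Y$, we also have $\|(1-\Pi)G\|\le\frac R2\|P\|+\|Y\|$. Hence

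$$\mathcal N\le\big(\tfrac12+o(1)\big)\|P\|^2+o(1)\mathcal G+CH^2E_1/R .$$

Inserting this in (6.6) gives

$$\int w^2Q^2+X+\varepsilon\|P\|^2+\mathcal G\le\frac{CH^2}RE_1.\tag{6.7}$$

### Step 5. The envelope adds no area

By (6.7), $\|Y\|^2\le CH^{11}/R\to0$. Since $Y$ is $3$-Lipschitz, $Y\to0$ uniformly, and so $w\to1$ uniformly. Also $X\to0$.

On the first unit of length of any excursion we have $\tau\le3$, hence $|u|\ge c_0$. As $X\to0$, every excursion has length less than $1$. Thus $\tau\le3$ on all of $\partial\Omega$, and $\Gamma'$ has length at most $CX$.

Consider a ray from the origin. If it misses $\Gamma'$, it stays in $\Omega$ until it reaches the graph of $G$. In any case it stays in $\Omega$ while $\tau>3$. The set of $s$ whose ray meets $\Gamma'$ has measure at most $CX$. Consequently

$$E\le CX\le\frac{CH^2}R\,E .$$

For large $R$ this forces $E=0$. Then (6.7) gives $P=Q=0$ and $X=0$. So $G$ is constant and $\Gamma'$ is empty, which means that $\Omega$ is a disk. $\square$

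## 7. Proof of Theorem 3

We treat both inequalities at once, with $b=1$. Let $\phi>0$ be a decaying function with

$$-\phi''+\xi^2\phi=\Theta\phi,\qquad\phi'(0)=-g\phi(0),\qquad\int_0^\infty\xi\phi^2=0,\qquad\xi=\tau-\tau_0 .$$

For the first inequality take $(\phi,\tau_0,\Theta,g)=(f,\gamma,0,\gamma)$. For the second take the de Gennes ground state, with $(\tau_0,\Theta,g)=(\sqrt{\Theta_0},\Theta_0,0)$; see [FH1, Chapter 3]. In both cases $\Theta<1$. Define

$$N=-\frac{\phi'}\phi,\qquad\eta=N'=N^2-\xi^2+\Theta=\frac2{\phi^2}\int_\tau^\infty\xi\phi^2,\qquad L=N-\xi\eta .$$

We have $\eta(0)=0$ and $\eta\ge0$, so $N\ge g\ge0$. The function $(N-\xi)\phi e^{-\xi^2/2}$ tends to $0$ and has derivative $-(1-\Theta)\phi e^{-\xi^2/2}<0$. Hence $N>\xi$, and

$$(1-\eta)\phi^2=2\int_\tau^\infty(N-\xi)\phi^2>0 .$$

Thus $0\le\eta<1$ and $L\ge0$. The positivity of $(1-\eta)\phi^2$ is a linear counterpart of the cost function estimate of Correggi and Rougerie [CR].

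Now evaluate these functions at $\tau=d(x)$, the distance from $x$ to the convex set. The function $d$ is convex and locally $C^{1,1}$ in $\Omega$, with $|\nabla d|=1$.

Let $D_1u,D_2u$ be the components of $Du=(\nabla-iA)u$ in the positively oriented frame $(\nabla d,\nabla^\perp d)$. The current $\mathbf j=\operatorname{Im}(\bar u\,Du)$ satisfies

$$\operatorname{curl}\mathbf j=2\operatorname{Im}(\overline{D_1u}\,D_2u)-|u|^2 .$$

Put $v_1=D_1u+Nu$ and $v_2=D_2u+i\xi u$. Expanding, and using $\eta'=2N\eta-2\xi$ and $L'=2\xi^2-2N\xi\eta$, we get the pointwise identity

$$|v_1|^2+|v_2|^2-2\eta\operatorname{Im}(\bar v_1v_2)=|Du|^2-\Theta|u|^2-\operatorname{curl}(\eta\,\mathbf j)+\nabla d\cdot\nabla(L|u|^2).$$

The left side is nonnegative because $|\eta|\le1$. Integrate over $\{d>\epsilon\}$. Since $\eta(\epsilon)\to0$ and $L\Delta d\ge0$,

$$\int_{\{d>\epsilon\}}\big(|Du|^2-\Theta|u|^2\big)\ge L(\epsilon)\int_{\{d=\epsilon\}}|u|^2+o(1)\qquad(\epsilon\to0).$$

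The nearest point projection maps $\{d=\epsilon\}$ onto $\partial\Omega$ and is $1$-Lipschitz. As $L(0)=g$, letting $\epsilon\to0$ gives

$$q_{1,\Omega}(u)\ge\Theta\int_\Omega|u|^2+g\int_{\partial\Omega}|u|^2 .$$

This proves both inequalities.

A sector of opening in $[\pi,2\pi)$ is the complement of a closed convex set, so its Neumann ground state energy is at least $\Theta_0$. Placing compactly supported half-plane trial functions far out along one edge gives the reverse inequality. $\square$
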